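\documentclass[reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\TT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sA}{\underline{\mathcal{A}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\Ker}{Ker}

\begin{document}

\title{Gemstones, cones and the failure of (TR4)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen, Ivanov, Liu, Lu, Sosnilo and Zhang that a gemstone produces a pretriangulated structure violating the octahedral axiom. We perturb the Heller parameter at the cone of the almost-vanishing endomorphism of the gemstone, and leave it unchanged at the gemstone itself. The failure of (TR4) then follows from the uniqueness of a single octahedron.
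\end{abstract}

\maketitle

\section{Introduction}

The axioms (TR1)--(TR4) of a triangulated category are due to Verdier \cite{Ver96}; the first three were also used by Puppe \cite{Pup67}. A class of triangles subject only to (TR1)--(TR3) is called a \emph{pretriangulated structure}.

For a long time it was unknown whether the octahedral axiom (TR4) follows from the others; see \cite[Remark~1.3.15]{Nee01}. Chen, Liu, Lu and Zhang \cite{CLLZ26} showed by an example in characteristic two that it does not; see \cite{HL26} for further examples and references. Chen, Ivanov, Liu, Lu, Sosnilo and Zhang \cite{CIL26} then found a general source of examples, which they call \emph{gemstones}. These are certain $2$-periodic objects $X$ without self-extensions, equipped with an almost-vanishing endomorphism $\alpha$; see Definition~\ref{defn:gemstone}.

The purpose of this paper is to give a simpler proof of their main result.

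\begin{theorem}[{\cite[Theorem~1.1]{CIL26}}]\label{thm:main}
Let $(\TT,\Sigma,\Delta)$ be a triangulated category which is linear and Hom-finite over a field $k$, and in which idempotents split. If the stable category of coherent functors on $\TT$ contains a gemstone, then $(\TT,\Sigma)$ carries a pretriangulated structure for which {\rm (TR4)} does not hold.
\end{theorem}

The hypothesis holds, for instance, when $\TT$ is the stable module category of $k[x]/(x^{3m})$ with $m\geq 2$; see \cite[Example~7.2]{CIL26}.

The proof in \cite{CIL26} perturbs the Heller parameter \cite{Hel68} of $\Delta$ at $X$ and its suspension $X[1]$. It uses Neeman's form of (TR4) \cite{Nee91} and homotopies of periodic complexes to show that (TR4) would make $\alpha$ a so-called lightning flash on an auxiliary triangle. An analysis of the direct summands of the terms of that triangle leads to a contradiction. D\'iaz Cabrera and Muro \cite[Section~5]{DM26} treat the same perturbation by means of a secondary cohomology operation.

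We use a different perturbation. Take an exact triangle
\[
V\xrightarrow{\ v\ }X\xrightarrow{\ \alpha\ }X\longrightarrow V[1]
\]
and write $\alpha=v\circ s$. The main observation is that the composite in the other order, $s\circ v\colon V\to V$, is again almost-vanishing and central. So the Heller parameter can be changed at $V$ and $V[1]$ while it stays the same at $X$. On the other hand, since $\Hom(X[1],X)=0$, the morphism $\alpha$ gives an octahedron in $\TT$ whose fourth triangle is determined up to isomorphism by the other three. After the perturbation these three triangles are still exact, and the fourth is not.

This argument needs neither Neeman's theorem, nor complexes and homotopies, nor lightning flashes and the auxiliary triangle. Beyond standard facts on triangulated categories and coherent functors, the only result we quote is Heller's classification, which concerns (TR1)--(TR3) alone and is used in the earlier proofs as well. The structure we obtain is different from the one in \cite[Theorem~6.2]{CIL26}. The proof also shows that one of the three conditions on a gemstone is unnecessary in characteristic two; see Remark~\ref{rem:char2}.

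The strategy of perturbing a Heller parameter along one suspension orbit, and of testing (TR4) on triangles which are exact for both structures, is that of \cite{CLLZ26,CIL26}. The construction of central elements from almost-vanishing morphisms appears in \cite{Lin09} and \cite[Lemma~2.7]{CY18}. Other debts are recorded where they occur.

Section~\ref{sec:heller} states Heller's theorem. Section~\ref{sec:octa} treats the octahedron, and Section~\ref{sec:gem} constructs the perturbation. They are combined in Section~\ref{sec:main}.

Categories are skeletally small. The words section and retraction stand for split monomorphism and split epimorphism. We write $\Sigma$ for the suspension of $\TT$, and $[1]$ for that of any other triangulated category.

\section{Heller parameters and central units}\label{sec:heller}

In this section, we recall how a pretriangulated structure is perturbed. Here and in the next section, $(\TT,\Sigma,\Delta)$ is a triangulated category with split idempotents.

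Let $\cA$ be the category of \emph{coherent functors} on $\TT$, that is, of cokernels of morphisms between contravariant representable functors. It is a Frobenius abelian category, and we identify $\TT$ with its subcategory of projective-injective objects; see \cite[Theorem~3.1]{Fre66}. The functor $\Sigma$ extends to an exact autoequivalence $\bS$ of $\cA$. The stable category $\sA$ is triangulated: $[1]$ is the cosyzygy functor, and up to isomorphism the exact triangles are those given by short exact sequences \cite[Section~I.2]{Hap88}. Since $\bS$ is exact and preserves injectives, there is a canonical isomorphism $\sigma_M\colon(\bS M)[1]\to\bS(M[1])$ in $\sA$.

A triangle $\xi\colon P\xrightarrow{f}Q\to R\to\Sigma P$ in $\TT$ is \emph{acyclic} if the sequence
\[
P\xrightarrow{\ f\ }Q\longrightarrow R\longrightarrow \Sigma P\xrightarrow{\ \Sigma f\ }\Sigma Q
\]
is exact in $\cA$. All triangles in $\Delta$ are acyclic. If $\xi$ is acyclic and $K=\Ker f$, then
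\[
0\longrightarrow K\longrightarrow P\longrightarrow Q\longrightarrow R\longrightarrow \bS K\longrightarrow 0
\]
is exact with injective middle terms. Comparison of injective resolutions identifies the images of the three morphisms of $\xi$ with $K[1]$, $K[2]$ and $K[3]$ in $\sA$. We denote the last of these isomorphisms by $c_\xi\colon\bS K\to K[3]$.

A \emph{Heller parameter} is a natural isomorphism $\delta\colon\bS\to[3]$ of functors on $\sA$ such that $\delta_M[1]=-\delta_{M[1]}\circ\sigma_M$ for all $M$. We write $\Delta_\delta$ for the class of acyclic triangles $\xi$ with $c_\xi=\delta_K$. The next theorem is \cite[Theorem~16.4]{Hel68}; see also \cite[Proposition~3.2]{Mur20}.

\begin{theorem}[Heller]\label{thm:heller}
Each $\Delta_\delta$ is a pretriangulated structure on $(\TT,\Sigma)$, and each pretriangulated structure on $(\TT,\Sigma)$ equals $\Delta_\delta$ for exactly one Heller parameter $\delta$.
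\end{theorem}

A \emph{central unit} of a triangulated category is a natural automorphism $\theta$ of the identity functor with $\theta_{M[1]}=\theta_M[1]$ for all $M$. We call $\theta$ \emph{trivial at $M$} if $\theta_M=\Id_M$. This property is unchanged when $M$ is replaced by an object isomorphic to some $M[n]$. Heller's theorem will be used only through the following consequence; compare \cite[Corollary~16.5]{Hel68}.

\begin{lemma}\label{lem:twist}
Each central unit $\theta$ of $\sA$ determines a pretriangulated structure $\Delta^\theta$ on $(\TT,\Sigma)$ with the following property. If $\xi\in\Delta$, and $M$ is the image of any one of the three morphisms of $\xi$, then $\xi\in\Delta^\theta$ if and only if $\theta$ is trivial at $M$.
\end{lemma}

\begin{proof}
Write $\Delta=\Delta_\delta$. Since $\sigma$ is natural and $\theta$ commutes with $[1]$, the composite $\delta'=\delta\circ\bS\theta$ is a Heller parameter. Put $\Delta^\theta=\Delta_{\delta'}$. For $\xi\in\Delta$ we have $c_\xi=\delta_K$, so $\xi\in\Delta^\theta$ if and only if $\theta_K=\Id_K$. Finally, $M$ is isomorphic in $\sA$ to a shift of $K$.
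\end{proof}

\section{An obstruction from one octahedron}\label{sec:octa}

In this section, we obtain a necessary condition for $\Delta^\theta$ to be triangulated.

We use (TR4) in Verdier's form: given exact triangles $(f,f',f'')$, $(g,g',g'')$ and $(g\circ f,h',h'')$, there is an exact triangle $(x,\,y,\,\Sigma f'\circ g'')$ such that
\[
x\circ f'=h'\circ g,\qquad h''\circ x=f'',\qquad y\circ h'=g',\qquad g''\circ y=\Sigma f\circ h''.
\]

The statement below is a special case of \cite[Proposition~4.2]{CIL26}; compare also the lifting criterion of He and Le \cite[Theorem~B]{HL26}. We deduce it directly from the axiom.

\begin{proposition}\label{prop:octa}
Let $M\to N\to C\to M[1]$ be an exact triangle in $\sA$ with $\Hom_{\sA}(M[1],N)=0$, and let $\theta$ be a central unit which is trivial at $M$ and $N$. If $\Delta^\theta$ satisfies {\rm (TR4)}, then $\theta$ is trivial at $C$.
\end{proposition}

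\begin{proof}
We may assume that $M\subseteq N$ and $C=N/M$ in $\cA$. Choose an epimorphism $P\to M$ and monomorphisms $N\to Q$ and $Q/N\to R$, with $P,Q,R\in\TT$. They yield morphisms $f\colon P\to Q$ and $g\colon Q\to R$ with $\Img f=M$ and $\Ker g=N$. In particular, $g\circ f=0$. Take the following triangles in $\Delta$:
\begin{gather*}
P\xrightarrow{\ f\ }Q\xrightarrow{\ f'\ }D\xrightarrow{\ f''\ }\Sigma P,
\qquad\quad
Q\xrightarrow{\ g\ }R\xrightarrow{\ g'\ }E\xrightarrow{\ g''\ }\Sigma Q,\\
P\xrightarrow{\ 0\ }R\xrightarrow{\binom10}R\oplus\Sigma P\xrightarrow{(0,\,1)}\Sigma P.
\end{gather*}
Their first morphisms have images $M$, $Q/N\cong N[1]$ and $0$. By Lemma~\ref{lem:twist}, all three triangles belong to $\Delta^\theta$ as well.

Axiom (TR4) for $\Delta$ gives a triangle
\[
\xi(a,b)\colon\quad D\xrightarrow{\binom{a}{f''}}R\oplus\Sigma P\xrightarrow{(g',\,b)}E\xrightarrow{\Sigma f'\circ g''}\Sigma D
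\]
in $\Delta$, where
\begin{equation}\label{equ:ab}
a\circ f'=g,\qquad g''\circ b=\Sigma f,\qquad g'\circ a+b\circ f''=0.
\end{equation}
Axiom (TR4) for $\Delta^\theta$ gives a second solution $(\tilde a,\tilde b)$ of \eqref{equ:ab}, with $\xi(\tilde a,\tilde b)\in\Delta^\theta$. We claim that the two triangles are isomorphic.

For any $t\colon\Sigma P\to R$, the automorphism $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$ of $R\oplus\Sigma P$ gives an isomorphism
\begin{equation}\label{equ:shear}
\xi(a,b)\cong\xi(a+t\circ f'',\ b-g'\circ t),
\end{equation}
and the new pair again solves \eqref{equ:ab}. Since $(\tilde a-a)\circ f'=0$, the morphism $\tilde a-a$ factors through $f''$. So by \eqref{equ:shear} we may assume that $a=\tilde a$. Then $e=b-\tilde b$ satisfies $e\circ f''=0$ and $g''\circ e=0$, and hence is a composite
\[
\Sigma P\twoheadrightarrow\Img(\Sigma f)\xrightarrow{\ \bar e\ }\Img g'\hookrightarrow E.
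\]
In $\sA$ we have $\Img(\Sigma f)\cong M[3]$ and $\Img g'\cong N[2]$. By hypothesis, $\bar e$ therefore factors through a projective-injective object $J$. Extend $\Img(\Sigma f)\to J$ to $\Sigma Q$, and lift $J\to\Img g'$ to $R$. This gives $r\colon\Sigma Q\to R$ with $e=g'\circ r\circ\Sigma f$. For $t=r\circ\Sigma f$ we have $t\circ f''=0$ and $b-g'\circ t=\tilde b$, so \eqref{equ:shear} proves the claim.

Thus $\xi(a,b)$ lies in both $\Delta$ and $\Delta^\theta$. Since $\Img g''=\bS N$ and $\Ker(\Sigma f')=\bS M$, its third morphism has image $\bS(N/M)\cong C[3]$. By Lemma~\ref{lem:twist}, $\theta$ is trivial at $C$.
\end{proof}

\section{Gemstones and central units}\label{sec:gem}

In this section, we construct from a gemstone a central unit which violates the conclusion of Proposition~\ref{prop:octa}.

Let $\cC$ be a Hom-finite $k$-linear Krull--Schmidt triangulated category. Each endomorphism of an indecomposable object of $\cC$ is invertible or nilpotent. A morphism $\phi\colon Y\to Z$ is \emph{almost-vanishing} if $\phi\neq0$, while $g\circ\phi=0$ for every non-section $g$ starting at $Z$, and $\phi\circ t=0$ for every non-retraction $t$ ending at $Y$. We begin with a standard observation.

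\begin{lemma}\label{lem:factor}
Suppose that $\phi\colon Y\to Z$ satisfies $g\circ\phi=0$ for every non-section $g$ starting at $Z$. Then $\phi$ factors through every nonzero morphism $t\colon W\to Z$.
\end{lemma}

\begin{proof}
In an exact triangle $W\xrightarrow{t}Z\xrightarrow{g}Z'\to W[1]$, the morphism $g$ is a non-section, because $g\circ t=0$ and $t\neq 0$. Hence $g\circ\phi=0$.
\end{proof}

\begin{definition}[{\cite[Definition~5.3]{CIL26}}]\label{defn:gemstone}
A \emph{gemstone} in $\cC$ is an indecomposable object $X$ with the following properties.
\begin{enumerate}
\item[(G1)] $\Hom_\cC(X,X[1])=0$, and there is an isomorphism $\gamma\colon X\to X[2]$.
\item[(G2)] The center of $\End_\cC(X)$ contains a non-invertible almost-vanishing morphism $\alpha$ with $\gamma\circ\alpha=\alpha[2]\circ\gamma$.
\item[(G3)] $V\not\cong V[1]$, where $V$ is defined by an exact triangle
\begin{equation}\label{tri:V}
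X[-1]\xrightarrow{\ u\ }V\xrightarrow{\ v\ }X\xrightarrow{\ \alpha\ }X.
\end{equation}
\end{enumerate}
\end{definition}

In \cite{CIL26}, condition (G3) is stated for the cone $U\cong V[1]$ of $\alpha$, which is equivalent.

Fix a gemstone $X$. By (G1) there are no nonzero morphisms between $X$ and $X[-1]$ in either direction. So the long exact Hom sequences of \eqref{tri:V} show that
\begin{enumerate}
\item[(a)] a morphism $t\colon X\to V$ is determined by $v\circ t$;
\item[(b)] every morphism $V\to X$ has the form $\epsilon\circ v$ with $\epsilon\in\End_\cC(X)$.
\end{enumerate}
As $\alpha$ is a non-section, we have $\alpha^2=0$. Hence $\alpha=v\circ s$ for some $s\colon X\to V$. Put
\[
\beta=s\circ v\colon V\longrightarrow V.
\]
Then $v\circ\beta=\alpha\circ v=0$. Consequently $\beta^2=0$, and (b) gives
\begin{enumerate}
\item[(c)] $g\circ\beta=0$ for every morphism $g\colon V\to X$.
\end{enumerate}

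The next two lemmas say that $(V,\beta)$ inherits (G2) from $(X,\alpha)$. The morphism $s$ occurs in \cite{CIL26}, and the case distinction on $v\circ t$ below is adapted from the proof of \cite[Lemma~5.6]{CIL26}.

\begin{lemma}\label{lem:av}
The object $V$ is indecomposable, and $\beta$ is almost-vanishing.
\end{lemma}

\begin{proof}
If $\beta=0$, then $s=t\circ\alpha$ for some $t\colon X\to V$. Since $\alpha$ is central, this gives $\alpha=v\circ t\circ\alpha=\alpha\circ v\circ t=0$, which is false. So $\beta\neq0$.

We claim that a morphism $g\colon V\to W$ with $W$ indecomposable and $g\circ\beta\neq0$ is invertible. Take an exact triangle $N\xrightarrow{t}V\xrightarrow{g}W\to N[1]$. If $v\circ t\neq0$, then Lemma~\ref{lem:factor} gives $v\circ s=\alpha=v\circ t\circ b$ for some $b$. By (a) we get $s=t\circ b$, and so $g\circ\beta=0$, a contradiction. Thus $v\circ t=0$, and $v=q\circ g$ for some $q\colon W\to X$.

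By (c) we have $W\not\cong X$, so $q$ is a non-retraction. Hence $\alpha\circ q=0$, and $q=v\circ h$ for some $h\colon W\to V$. Now $v\circ(\Id-h\circ g)=0$, so $\Id-h\circ g=u\circ r$ for some $r\colon V\to X[-1]$. Since $\alpha\neq0$, the morphism $u$ is a non-section. Therefore $r\circ u$ is nilpotent, and so is $u\circ r$. It follows that $h\circ g$ is invertible. As $W$ is indecomposable, the claim follows.

Since $\beta\neq0$, the claim applies to the projection of $V$ onto one of its indecomposable summands. So $V$ is indecomposable. Decomposing the target into indecomposables, we also see that $g\circ\beta=0$ for every non-section $g$.

Finally, let $t\colon W\to V$ be any morphism with $\beta\circ t\neq0$. By Lemma~\ref{lem:factor}, $\beta=\beta\circ t\circ b$ for some $b\colon V\to W$. Then $t\circ b$ is not nilpotent, so it is invertible, and $t$ is a retraction.
\end{proof}

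\begin{lemma}\label{lem:central}
Let $n\in\{0,2\}$. Then $e\circ\beta=\beta[n]\circ e$ for every $e\colon V\to V[n]$.
\end{lemma}

\begin{proof}
Since $X[n]\cong X$, (b) gives $\epsilon\colon X\to X[n]$ with $v[n]\circ e=\epsilon\circ v$. By (G2) we have $\epsilon\circ\alpha=\alpha[n]\circ\epsilon$; for $n=2$, use that $\alpha$ commutes with $\gamma^{-1}\circ\epsilon$. Hence
\[
v[n]\circ e\circ s=\epsilon\circ\alpha=\alpha[n]\circ\epsilon=v[n]\circ s[n]\circ\epsilon.
\]
Applying (a), shifted by $n$, we obtain $e\circ s=s[n]\circ\epsilon$. Therefore
\[
e\circ\beta=s[n]\circ\epsilon\circ v=s[n]\circ v[n]\circ e=\beta[n]\circ e.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:unit}
There is a central unit of $\cC$ which is trivial at $X$ and not at $V$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:av} and (G3), we may choose representatives of the isomorphism classes of indecomposable objects which include both $V$ and $V[1]$. Put
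\[
\eta_V=\beta,\qquad \eta_{V[1]}=\beta[1],\qquad \eta_W=0\ \text{ for every other representative }W.
\]
This family commutes with endomorphisms by Lemma~\ref{lem:central} for $n=0$. For a morphism between distinct representatives, both composites with $\eta$ vanish by Lemma~\ref{lem:av}. So the family extends by additivity to a natural endomorphism $\eta$ of $\Id_\cC$, and $\eta^2=0$.

It is enough to check the equality $\eta_{W[1]}=\eta_W[1]$ on representatives. For $W=V$ it holds by definition. Since $\gamma$ identifies $\alpha$ with $\alpha[2]$, there is an isomorphism $e\colon V\to V[2]$. By Lemma~\ref{lem:central} we have $\eta_{V[2]}=e\circ\beta\circ e^{-1}=\beta[2]$, which is the case $W=V[1]$. For any other $W$, the object $W[1]$ is isomorphic to neither $V[1]$ nor $V[2]\cong V$, so both sides vanish.

Thus $\theta=\Id+\eta$ is a central unit, and it is not trivial at $V$. We have $V\not\cong X$ by (c), and $V\not\cong X[-1]$ because $s\colon X\to V$ is nonzero. Hence $\eta_X=0$.
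\end{proof}

\section{The main result}\label{sec:main}

In this section, we put Propositions~\ref{prop:octa} and~\ref{prop:unit} together.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The abelian category $\cA$ is Hom-finite, because $\TT$ is. So $\cA$ and its quotient $\sA$ are Hom-finite and Krull--Schmidt. Let $X$ be a gemstone in $\sA$, and let $\theta$ be the central unit of Proposition~\ref{prop:unit}. By Lemma~\ref{lem:twist}, $\Delta^\theta$ is a pretriangulated structure on $(\TT,\Sigma)$. Rotating \eqref{tri:V}, we get an exact triangle
\[
X\xrightarrow{\ \alpha\ }X\longrightarrow V[1]\longrightarrow X[1],
\]
and $\Hom_{\sA}(X[1],X)=0$ by (G1). The unit $\theta$ is trivial at $X$ and not at $V[1]$. By Proposition~\ref{prop:octa}, $\Delta^\theta$ does not satisfy (TR4).
\end{proof}

\begin{remark}
The argument applies equally to $\theta=\Id+\lambda\eta$ for each $\lambda\in k^\times$, and the resulting structures are pairwise distinct by Theorem~\ref{thm:heller}. So there are infinitely many when $k$ is infinite, as in \cite[Remark~6.3]{CIL26}. The proof of Proposition~\ref{prop:octa} shows that in each of them (TR4) already fails for a pair of morphisms with zero composite.
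\end{remark}

\begin{remark}\label{rem:char2}
If $k$ has characteristic two, Theorem~\ref{thm:main} remains true without (G3). This condition was used only in Proposition~\ref{prop:unit}, so assume that $V\cong V[1]$. As in the proof of that proposition, there is a natural endomorphism $\zeta$ of $\Id_\cC$ which commutes with $[2]$, equals $\beta$ at $V$, and vanishes at the indecomposables not isomorphic to $V$. Define $\zeta'$ by $\zeta'_M[1]=\zeta_{M[1]}$. Then $\zeta+\zeta'$ commutes with $[1]$. Put $\eta=\zeta+\zeta'$ if this sum is nonzero. Otherwise $\zeta'=\zeta$, so $\zeta$ commutes with $[1]$, and we put $\eta=\zeta$. In both cases $\eta_V$ is nonzero and nilpotent, and $\eta$ vanishes at the indecomposables not isomorphic to $V$, in particular at $X$. Hence $\Id+\eta$ is a central unit as in Proposition~\ref{prop:unit}.
\end{remark}

\end{document}
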